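\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\g{\gamma}
\def\G{\Gamma}
\def\la{\lambda}
\def\ka{\kappa}
\def\p{\partial}
\def\iu{\mathrm{i}}
\def\E{\mathrm{e}}
\def\di{\,\mathrm{d}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\cH{\mathcal{H}}
\def\cG{\mathcal{G}}
\def\cF{\mathcal{F}}
\def\cC{\mathcal{C}}
\def\Odr{\mathcal{O}}
\def\tN{\widetilde{N}}
\def\tB{\widetilde{B}}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mes}{mes}

\begin{document}
\allowdisplaybreaks

\title{Absence of spectral gaps for a three-dimensional layer with
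frequently alternating boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small We study the Laplacian in a three-dimensional layer. One wall
carries the Dirichlet condition, and on the other the Dirichlet and
Neumann conditions alternate in a doubly periodic pattern. The lattice
and the pattern are arbitrary, provided the interface between the two
conditions has finite length per cell in the sense of Minkowski. We
prove that for a sufficiently small period the spectrum has no gaps at
all. This remains true after adding a Robin coefficient and a potential,
which may be as large as a small multiple of the inverse period and of
its square, respectively. The proof rests on a formula for the Fourier
coefficients of the Floquet counting function, with a remainder
estimate uniform in the energy and in the width of the layer.}
\end{quote}

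\section{Introduction}

Two strips or two layers coupled through windows in their common wall
form a standard model of a quantum waveguide, see, for instance,
\cite{EV}, \cite{Bo1}. For equal widths it reduces to a single strip or
layer with the Neumann condition on the windows and the Dirichlet one
elsewhere. Borisov and Cardone \cite{BC} considered a strip with a
periodic array of windows of a small period $\e$. They found the
homogenized operator, showed that possible spectral gaps escape to
infinity as $\e\to+0$, and asked whether there are any. Other
homogenized conditions were treated in \cite{BBC1}, \cite{BBC2}. In
\cite[Sec.~2]{BBC2} the question on gaps was called the main open
question for the model, and it was conjectured that there are no gaps.

This question is a strong form of the Bethe--Sommerfeld conjecture, by
which a multi-dimensional periodic operator has finitely many gaps. In
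the whole space the latter is known for perturbations of lower order,
see \cite{DT}, \cite{Sk}, \cite{P}, \cite{PS}. It can fail when the
principal part is perturbed \cite{AGQ}. For bounded perturbations of the
Dirichlet Laplacian in a strip with a small enough period it was proved
by Beeken \cite{Be} and Borisov \cite{Bo3}. In \cite{Bo3} it was also
shown that such operators have no gaps for small periods, and the same
was conjectured for other periodic operators. For alternating boundary
conditions the closest published result we know is \cite{Bo2}, where
gaps are excluded in a strip up to energies of order $\e^{-6}$. We know
of no earlier result for layers with alternating conditions that covers
all large energies, even one giving finiteness of the number of gaps.

In this paper we solve the problem for the three-dimensional layer. We
show that for small $\e$ the spectrum is a half-line. The windows may
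have any shape with a boundary of finite length, and the admissible
range of $\e$ does not shrink when the windows or the Dirichlet parts
become small.

Following Dahlberg and Trubowitz \cite{DT}, as was done in \cite{Be},
\cite{Bo3}, we show that the counting function of the Floquet operator
has a non-zero Fourier coefficient with respect to the quasimomentum.
Rescale the period to one, and let $L$ be the width and $\la$ the energy.
The expected size of the coefficient is $L\sqrt\la$. A change of the
boundary condition changes the counting function by a quantity of order
$\la$, so bracketing gives nothing for $\la\gg L^2$. Moreover, the edges
of the windows are curves, and the number of waves they diffract is of
order $\sqrt\la$. In contrast to a strip, where the edges are points,
the edge effects thus have the same order in $\la$ as the main term, and
the loss of one logarithm would ruin the argument. The directions of
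propagation also form a circle, so the waves cannot be separated into
those going to the left and those going to the right.

Our main step is to show that the counting function is almost additive
in momentum space. We attach a counting function to each set of Fourier
modes, and prove that for overlapping boxes these functions obey the
inclusion--exclusion rule up to an error whose mean over the
quasimomentum contains no logarithm. The rule is then applied on all
dyadic scales. Several tools are borrowed. Counting eigenvalues by
Dirichlet-to-Neumann maps follows \cite{F}. The rotation of two copies
of an operator in Lemma~\ref{lm:cut} is the device used in relative index
theorems, see \cite{Bu}. Lemma~\ref{lm:weak} is a variant of spectral
averaging and of weak $L_1$ bounds for resolvents, see \cite{BS},
\cite{GMN}, \cite{AENSS}. Formula (\ref{5.5}) is a trace formula of the
kind known for quantum graphs \cite{KS}, and the alternating sums
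(\ref{6.1}) resemble the cluster approximation of \cite{Ki}.

The paper is organized as follows. Section~2 contains the statements. In
Section~3 we introduce the counting functions of sets of modes and show
how to cut such a set. In Section~4 we estimate the mean error caused by
a cut, and in Section~5 we estimate oscillatory integrals of the counting
functions. The theorems are proved in Section~6.

\section{Formulation of the problem and the main results}

We write $x=(x',x_3)\in\RR^2\times\RR$ and put $\Omega:=\{x: 0<x_3<\pi\}$.
Let $\G$ be a lattice in $\RR^2$, let
$\G^*:=\{n: n\cdot p\in2\pi\ZZ \text{ for all } p\in\G\}$, and let
$\TT:=\RR^2/\G$, $\TT^*:=\RR^2/\G^*$. The measure on $\TT$ is normalized
to have total mass one. The Dirichlet part of the pattern is a closed
$\G$-periodic set $\Sigma\subseteq\RR^2$. Our only assumption on it is
that for some constant $P$
\begin{equation}\label{2.1}
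\mes\{x'\in\TT: \dist(x',\p\Sigma)\le t\}\le Pt\quad\text{for all } t>0.
\end{equation}
This holds if $\p\Sigma$ consists of finitely many rectifiable curves per
cell, with $P$ controlled by their number and total length.

Let $V_\e\in L_\infty(\Omega)$ and $b_\e\in L_\infty(\RR^2)$ be real and
$\e\G$-periodic in $x'$. By $\cH_\e$ we denote the self-adjoint operator
in $L_2(\Omega)$ with the quadratic form
\begin{equation*}
\int_\Omega\big(|\nabla u|^2+V_\e|u|^2\big)\di x
+\int_{\RR^2}b_\e|u(x',0)|^2\di x',
\end{equation*}
defined on the functions in $W_2^1(\Omega)$ whose trace vanishes almost
everywhere on $\{x_3=\pi\}$ and on $\e\Sigma\times\{0\}$. For $V_\e=0$,
$b_\e=0$ this is the Laplacian with alternating Dirichlet and Neumann
conditions. Our main result is the following.

\begin{theorem}\label{th1}
Assume (\ref{2.1}). There exists $c_*>0$, depending only on $\G$ and $P$,
such that under the condition
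\begin{equation}\label{2.2}
\e+\e\|b_\e\|_\infty+\e^2\|V_\e\|_\infty\le c_*
\end{equation}
the spectrum of $\cH_\e$ is a half-line:
$\sigma(\cH_\e)=[\inf\sigma(\cH_\e),+\infty)$.
\end{theorem}

The set $\Sigma$ may depend on $\e$ as long as $P$ stays bounded. For
instance, $\Sigma$ or its complement can be a lattice of discs of any
radius $\eta(\e)$, so the type of the homogenized condition plays no role.
If $V_\e$ and $b_\e$ are bounded uniformly in $\e$, then (\ref{2.2}) holds
for all small $\e$.

After the dilation $x\mapsto x/\e$, the operator $\e^2\cH_\e$ turns into
an operator $\cH$ of the same form in the layer $0<x_3<L$, $L=\pi/\e$,
with the Dirichlet set $\Sigma$ and the $\G$-periodic coefficients
$V=\e^2V_\e(\e\,\cdot)$, $b=\e b_\e(\e\,\cdot)$. Its Floquet operators
$\cH(k)$, $k\in\RR^2$, act in $L_2(\TT\times(0,L))$ and are obtained by
replacing $\nabla_{x'}$ with $\nabla_{x'}+\iu k$ in the form. They have
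compact resolvents, their eigenvalues are continuous and $\G^*$-periodic
in $k$, and $\sigma(\cH)=\bigcup_k\sigma(\cH(k))$. Let $N(\la,k)$ be the
number of eigenvalues of $\cH(k)$ less than $\la$, and let
\begin{equation*}
G(s):=\sin s-s\cos s.
\end{equation*}
Theorem~\ref{th1} will be deduced from the next statement.

\begin{theorem}\label{th2}
Assume (\ref{2.1}), and let $p\in\G\setminus\{0\}$, $L\ge2$,
$\|V\|_\infty\le1/2$, $\|b\|_\infty\le1$. Then for all $\la\ge0$
\begin{equation}\label{2.3}
\bigg|\int_{\TT^*}N(\la,k)\E^{\iu p\cdot k}\di k
-\frac{2L}{|p|^3}G\big(|p|\sqrt\la\big)\bigg|
\le C\big(1+L\|V\|_\infty\big)\big(1+\sqrt\la\big),
\end{equation}
where $C$ depends only on $\G$, $P$ and $p$.
\end{theorem}

For $V=0$ the right-hand side does not depend on $L$, while the leading
term is proportional to $L$ and does not depend on the pattern.

We also obtain a class of triply periodic obstacles in the whole space
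which produce no gaps.

\begin{theorem}\label{th3}
Assume (\ref{2.1}). There exists $L_0=L_0(\G,P)$ such that for $L\ge L_0$
the spectrum of the Laplacian in $\RR^3$ with the Dirichlet condition on
the screens $\Sigma\times2L\ZZ$ is a half-line.
\end{theorem}

We do not compute $c_*$ and $L_0$, and we make no claim for periods
that are not small.

\section{Counting functions of sets of Fourier modes}

In this section we replace the boundary condition by an operator acting
on Fourier coefficients, and we decouple distant modes.

We fix $p\in\G\setminus\{0\}$, assume the hypotheses of
Theorem~\ref{th2}, and put
\begin{equation*}
\g:=2\|V\|_\infty\le1,\qquad \la=\ka^2+\g/2,\qquad d:=1/\ka,\qquad l:=L-d\ge1.
\end{equation*}
The letters $C$, $c$ denote positive constants depending only on $\G$,
$P$, $p$, and $a\asymp a'$ means $ca\le a'\le Ca$. Unless stated
otherwise, $\ka$ exceeds a sufficiently large constant of this kind.

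We identify $\G^*$ with $\ZZ^2$ by choosing a basis. Coordinates of
momenta refer to this basis, while $|\cdot|$, the scalar product and
$\mathrm{d}k$ remain the Euclidean ones. A \emph{square} is a product of
two coordinate intervals of equal length. A \emph{box} is the set of
integer points in a product of two bounded coordinate intervals, whose
lengths are called its sides. The number of points of $S\subset\ZZ^2$ is
$|S|$. Functions on $\TT$ are identified with the sequences of their
coefficients in the basis $\mathfrak{e}_n=\E^{\iu n\cdot x'}$. Let
\begin{equation*}
\beta(\xi):=(\ka^2-\xi\cdot\xi)^{1/2},\qquad \beta_n:=\beta(n+k),
\end{equation*}
where for real $\xi$ the root lies in $[0,\infty)\cup\iu(0,\infty)$.
In operator formulas $\beta$ stands for $\diag(\beta_n)$.

In the thin layer $\TT\times(0,d)$ we consider the form
\begin{equation*}
\mathfrak{a}[u]:=\|(\nabla_{x'}+\iu k)u\|^2+\|\p_{x_3}u\|^2-\ka^2\|u\|^2.
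\end{equation*}
Given a measurable set $F\subseteq\TT$ and $h\in W_2^{1/2}(\TT)$, let
$B^F(k)[h]$ be the minimum of $\mathfrak{a}[u]$ over $u$ with
$u(\cdot,d)=h$ and $u(\cdot,0)=0$ on $F$. Write $u=u_N-w$, where
$u_N=\cos(\beta x_3)(\cos\beta d)^{-1}h$. Then $w(\cdot,d)=0$ and
$\mathfrak{a}[u]=\mathfrak{a}[u_N]+\mathfrak{a}[w]$. Since $\ka d=1<\pi/2$,
the form $\mathfrak{a}$ is positive definite on such $w$. Separation of
variables gives
\begin{equation}\label{3.1}
\begin{gathered}
B^F=-\beta\tan\beta d+A^F,\qquad A^F[h]=\cC^F[(\cos\beta d)^{-1}h],
\\
\cC^F[g]:=\min\Big\{\sum_n\omega(n+k)|f_n|^2:\ f=g\text{ on }F\Big\},
\qquad\omega:=\beta\cot\beta d.
\end{gathered}
\end{equation}
The functions $\omega/\ka$, $\ka^{-1}\beta\tan\beta d$ and $1/\cos\beta d$
are fixed functions of $\xi/\ka$, holomorphic for $|\IM\xi|\le\ka$. For
$|\IM\xi|\le\ka/2$ the first two have bounded first and second
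derivatives with respect to $\xi/\ka$, and the third is
$\Odr(\E^{-|\RE\xi|/\ka})$. For real $\xi$ we have
$\omega(\xi)\asymp\ka+|\xi|$. We write $B:=B^\Sigma$, $A:=A^\Sigma$, and
\begin{equation*}
\Sigma_t^+:=\{\dist(\cdot,\Sigma)\le t\},\qquad
\Sigma_t^-:=\{\dist(\cdot,\RR^2\setminus\Sigma)>t\},\qquad
X_t:=A^{\Sigma_t^+}-A^{\Sigma_t^-}.
\end{equation*}

\begin{lemma}\label{lm:B}
For real $k$ the operator $A^F(k)$ is bounded, non-negative, and increases
with $F$. It extends holomorphically to $|\IM k|\le c\ka$, where,
uniformly in $F$,
\begin{equation}\label{3.2}
\|A^F\|\le C\ka,\qquad
\|\p_k^\alpha A^F\|+\|\p_k^\alpha B^F\|\le C\ka^{1-|\alpha|},\quad|\alpha|=1,2.
\end{equation}
For real $k$ and $t\ge0$ the diagonal entries of $X_t\ge0$ satisfy
\begin{equation}\label{3.3}
(X_t)_{nn}\le C(1+\ka t)\E^{-|n+k|/\ka}.
\end{equation}
\end{lemma}

\begin{proof}
Positivity and monotonicity are seen from (\ref{3.1}). Fix a real $k_0$
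and equip $W_2^{1/2}(\TT)$ with the squared norm
$\sum\omega(n+k_0)|f_n|^2$. Let $\Pi$ be the orthogonal projection onto
the functions vanishing on $F$, and let
$\Xi:=\diag(\omega(n+k)/\omega(n+k_0))$. In this space $\cC^F$ is the form
of the operator $\Xi-\Xi\Pi(\Pi\Xi\Pi)^{-1}\Pi\Xi$. For complex $k$ with
$|k-k_0|\le c\ka$ we have $\|\Xi-1\|\le1/2$, so this operator is
holomorphic and uniformly bounded. Also
$\omega(n+k_0)^{1/2}|\cos\beta_nd|^{-1}\le C\ka^{1/2}$. This gives
$\|A^F\|\le C\ka$, and the rest of (\ref{3.2}) follows from Cauchy's
inequalities after decreasing $c$.

Put $\rho:=t+d$, $\xi:=n+k$. Let $\phi_+$ and $\phi_-$ be the functions
$2-\dist(\cdot,\Sigma)/\rho$ and $\dist(\cdot,\RR^2\setminus\Sigma)/\rho-1$
truncated to the range $[0,1]$. Both equal the indicator of $\Sigma$
outside the $2\rho$-neighbourhood of $\p\Sigma$. By (\ref{2.1}),
$\|\nabla\phi_\pm\|^2\le2P/\rho\le2P\ka^2\rho$. The moduli of their
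Fourier coefficients $\phi_{\pm,j}$ are even in $j$, so the linear terms
cancel when we expand $\omega(\xi+j)^{\pm1}$ by Taylor's formula in the
sums below. The test function $f=\phi_+\mathfrak{e}_n$ gives
\begin{equation*}
\cC^{\Sigma_t^+}[\mathfrak{e}_n]\le\sum_j\omega(\xi+j)|\phi_{+,j}|^2
\le\omega(\xi)(\mes\Sigma+2P\rho)+C\ka^{-1}\|\nabla\phi_+\|^2.
\end{equation*}
If $f=\mathfrak{e}_n$ on $\Sigma_t^-$, then
$(f,\phi_-\mathfrak{e}_n)=\int\phi_-$. Completing the square, we obtain
\begin{align*}
\cC^{\Sigma_t^-}[\mathfrak{e}_n]
&\ge2\omega(\xi)\int_\TT\phi_--\omega(\xi)^2\sum_j\frac{|\phi_{-,j}|^2}{\omega(\xi+j)}
\\
&\ge\omega(\xi)\int_\TT(2\phi_--\phi_-^2)-C\omega(\xi)^2\ka^{-3}\|\nabla\phi_-\|^2.
\end{align*}
The last integral is at least $\mes\Sigma-2P\rho$. Hence the two minima
differ by at most $C\ka\rho(1+|\xi|/\ka)^2$. Multiplication by
$(\cos\beta_nd)^{-2}$ yields (\ref{3.3}).
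\end{proof}

For $S\subseteq\ZZ^2$ let $B_S$ be the compression of $B$ to $\ell_2(S)$.
Given a bounded self-adjoint operator $K$ in $\ell_2(S)$, we denote by
$N_S^\g(k;K)$ the maximal dimension of a subspace on which the form
\begin{equation}\label{3.4}
\sum_{n\in S}\int_d^L\big(|u_n'|^2-(\beta_n^2+\g)|u_n|^2\big)\di x_3
+(B_S(k)+K)[u(d)],\qquad u(L)=0,
\end{equation}
is negative definite. We omit the superscript when $\g$ is replaced by
zero in (\ref{3.4}), and we omit $K$ when $K=0$. Multiplication by
$\mathfrak{e}_j$ shows that
\begin{equation}\label{3.5}
N_{S+j}(k)=N_S(k+j),\qquad j\in\ZZ^2.
\end{equation}
Let $S$ be finite. The condition $u(d)=0$ has codimension $|S|$ and
separates the modes, so
\begin{equation}\label{3.6}
\Big|N_S^\g(k;K)-\frac l\pi\sum_{n\in S}(\beta_n^2+\g)_+^{1/2}\Big|\le|S|,
\end{equation}
and likewise with $\g$ replaced by zero. In particular,
\begin{equation*}
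\tN_S(k):=N_S(k)-\frac l\pi\sum_{n\in S}\RE\beta_n
\qquad\text{satisfies}\qquad|\tN_S|\le|S|.
\end{equation*}
If no $l\beta_n/\pi$ is a positive integer, each $u$ is the sum of a
function vanishing at $d$ and of a solution to $u''+\beta^2u=0$, both
vanishing at $L$. These terms are orthogonal for the form defining
$N_S(k;K)$. Therefore
\begin{equation}\label{3.7}
N_S(k;K)=\sum_{n\in S}\Big\lfloor\frac{l\RE\beta_n}\pi\Big\rfloor+n_-(M_S(k)+K),
\qquad M_S:=B_S+\beta\cot l\beta,
\end{equation}
where $n_-$ is the number of negative eigenvalues of a matrix.

\begin{lemma}\label{lm:red}
There is a constant $C_0$ such that
$N_{\ZZ^2}(k;C_0)\le N(\la,k)\le N_{\ZZ^2}^\g(k;-C_0)$.
\end{lemma}

\begin{proof}
Let $u$ belong to the form domain of $\cH(k)$, and write $u=u_N-w$ in the
thin layer as above. We have $\mathfrak{a}[w]\ge\ka^2\|w\|^2$,
$\mathfrak{a}[w]\ge c\ka\|w(\cdot,0)\|^2$, and
$\mathfrak{a}[w]=\mathfrak{a}[u]-B[h]+A[h]$. By (\ref{3.2}), for large $\ka$,
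\begin{equation*}
\|u\|^2_{L_2(\TT\times(0,d))}+\|u(\cdot,0)\|^2
\le C_0\|h\|^2+\mathfrak{a}[u]-B[h].
\end{equation*}
Since $-\g\le V-\g/2\le0$ and $|b|\le1$, the form of $\cH(k)-\la$ is not
less than the form defining $N_{\ZZ^2}^\g(k;-C_0)$, evaluated on the
restriction of $u$ to $x_3>d$. If $u$ is the minimizer in the thin layer,
it is not greater than the form defining $N_{\ZZ^2}(k;C_0)$. The
variational principle gives both inequalities.
\end{proof}

A family $T=T(k)\ge0$, $k\in\RR^2$, of bounded operators in $\ell_2(S)$ is
called \emph{$(r,\tau)$-admissible} if
\begin{equation*}
T_{nn}(k)\le\tau\ka/r\quad\text{for } n\in S,\qquad
\|T(k)-T(k')\|\le\tau|k-k'|.
\end{equation*}
This property persists when $r$ decreases. We put
\begin{equation*}
D_S^\g(k;T):=N_S^\g(k;-T(k))-N_S(k;T(k))\ge0,
\end{equation*}
with the same convention on the superscript.

\begin{lemma}\label{lm:cut}
Let $S=S_1\cup S_2\subseteq\ZZ^2$, $S_0:=S_1\cap S_2$, $1\le r\le C\ka$.
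Suppose that $\theta(n)=\Theta((n-n_0)/r)$ equals $0$ on $S\setminus S_2$
and $\pi/2$ on $S\setminus S_1$, where $\Theta$ is real, has $C^4$-norm at
most $C$, and is constant outside the disc of radius $C$. Then there are
$(r,C)$-admissible families $E_j$ in $\ell_2(S_j)$ with
$\tr E_j\le C\ka^3/r$ and the following property. If $T$ is
$(r,\tau)$-admissible in $\ell_2(S)$, then
\begin{equation*}
T_1:=2\cos\theta\,T\cos\theta+E_1,\qquad T_2:=2\sin\theta\,T\sin\theta+E_2
\end{equation*}
are $(r,2\tau+C)$-admissible in $\ell_2(S_1)$, $\ell_2(S_2)$, and
\begin{equation}\label{3.8}
\sum_{j=1}^2N_{S_j}^\g(k;T_j)\le N_S^\g(k;\pm T)+N_{S_0}^\g(k)
\le\sum_{j=1}^2N_{S_j}^\g(k;-T_j).
\end{equation}
The same holds without the superscript $\g$. In particular,
\begin{gather}
D_S^\g(k;T)\le D_{S_1}^\g(k;T_1)+D_{S_2}^\g(k;T_2),\label{3.9}
\\
|N_S+N_{S_0}-N_{S_1}-N_{S_2}|(k)\le D_{S_1}(k;E_1)+D_{S_2}(k;E_2).\label{3.10}
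\end{gather}
\end{lemma}

\begin{proof}
In $\ell_2(\ZZ^2)\otimes\mathbb{C}^2$ consider the multiplication by
\begin{equation*}
O(n):=\begin{pmatrix}\cos\theta(n)&-\sin\theta(n)\\
\sin\theta(n)&\cos\theta(n)\end{pmatrix}.
\end{equation*}
It maps $\ell_2(S)\oplus\ell_2(S_0)$ unitarily onto
$\ell_2(S_1)\oplus\ell_2(S_2)$ and preserves the sum of the integral terms
in (\ref{3.4}). Letting scalar operators act on both components, we have
to estimate $OBO^*-B$.

By Fourier inversion, $O(n)=\int_{\RR^2}\E^{\iu n\cdot y}m(y)\di\mu(y)$ with
matrices $\|m(y)\|\le1$ and a positive measure $\mu$ such that
$\int(1+r|y|)\di\mu\le C$. The operator
$\mathcal{T}_y:=\diag(\E^{\iu n\cdot y})$ is a translation in $x'$, and
$\mathcal{T}_yA\mathcal{T}_y^*=A^{\Sigma-y}$. Hence
\begin{equation*}
OBO^*-B=\int(A^{\Sigma-y}-A^\Sigma)U_y\di\mu(y),\qquad
U_y:=m(y)\mathcal{T}_yO^*.
\end{equation*}
Both $\Sigma$ and $\Sigma-y$ lie between $\Sigma_{|y|}^-$ and
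$\Sigma_{|y|}^+$. Thus $\pm(A^{\Sigma-y}-A^\Sigma)\le X_{|y|}$, and by
polarization
\begin{equation*}
\pm(OBO^*-B)\le E:=\frac12\int\big(X_{|y|}+U_y^*X_{|y|}U_y\big)\di\mu(y).
\end{equation*}
The contractions $U_y$ do not depend on $k$ and do not mix different $n$.
By Lemma~\ref{lm:B}, the family $E$ has a bounded Lipschitz constant, and
its diagonal entries are at most $C\ka r^{-1}\E^{-|n+k|/\ka}$. Let $E_j$ be
twice the compression of $E$ to the $j$-th term of
$\ell_2(S_1)\oplus\ell_2(S_2)$. On this sum $E\le E_1\oplus E_2$, since
$E\ge0$. The first component of $O^*(v_1,v_2)$ is
$v_1\cos\theta+v_2\sin\theta$, and
\begin{equation*}
T[v_1\cos\theta+v_2\sin\theta]\le2T[v_1\cos\theta]+2T[v_2\sin\theta].
\end{equation*}
The variational principle now gives (\ref{3.8}). We obtain (\ref{3.9}) by
subtraction, using $N_{S_0}^\g\ge N_{S_0}$, and (\ref{3.10}) by taking $T=0$.
\end{proof}

The lemma applies, in particular, when a box with sides $\Odr(r)$ is cut
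in one coordinate direction into two parts whose overlap has width at
least $cr$. Indeed, one takes for $\Theta$ a smooth step multiplied by a
cut-off function.

\section{Averaging over the quasimomentum}

In this section we estimate the mean value $\langle D_S^\g(\cdot\,;T)\rangle_Y$
over a square $Y$ of quasimomenta.

We shall move $k$ to $k-\iu te$, where $e$ is a real unit vector and $t>0$.
At such a point
\begin{equation*}
\beta_n^2=\ka^2-|n+k|^2+t^2+2\iu t\,e\cdot(n+k).
\end{equation*}
If $e\cdot(n+k)>0$, we take $\beta_n$ in the open first quadrant. For a
number $\beta$ in this quadrant,
\begin{equation}\label{4.1}
-\IM(\beta\cot l\beta)=\IM\beta^2\int_0^l\frac{|\sin\beta x|^2}{|\sin\beta l|^2}\di x
\ge c\min\{\IM\beta^2,\RE\beta\}.
\end{equation}
The identity is Green's formula. Since
$|\sin z|^2=\sin^2\RE z+\sinh^2\IM z$, the integral is at least
$c\min\{l,1/\IM\beta\}$, and this gives the inequality. We denote
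\begin{equation*}
Z:=\E^{2\iu l\beta},\qquad\Lambda:=\diag(|\beta_n|),\qquad\text{so that}\qquad
\beta\cot l\beta=-\iu\beta\,\frac{1+Z}{1-Z}.
\end{equation*}

\begin{lemma}\label{lm:gr}
Let $\delta>0$ be a sufficiently small constant. Suppose that
$\big||n+k|-\ka\big|\le5\delta\ka$ and $e\cdot(n+k)\ge\ka/2$ for all
$n\in S$. Then at the points $k-\iu te$, $0<t\le\delta\ka$,
\begin{equation}\label{4.2}
\IM M_S<0,\qquad\RE\big(\E^{\iu\pi/4}(B_S-\iu\beta)\big)\ge\tfrac12\Lambda,
\qquad\|Z\|\le\E^{-(|p|+3)t}.
\end{equation}
For $t=1$ we also have
\begin{equation}\label{4.3}
\RE\big(\E^{\iu\pi/4}M_S\big)\ge\tfrac14\Lambda,\qquad\Lambda^2\ge\ka,\qquad
\sum_{n\in S}\Big(\frac1{|\beta_n|}+\frac{\ka^2}{|\beta_n|^4}\Big)\le C\ka.
\end{equation}
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $\delta$. We have
$t\ka\le\IM\beta_n^2\le|\beta_n|^2\le C\delta\ka^2$. Hence both
$\RE\beta_n$ and $\IM\beta_n$ are at least
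$\IM\beta_n^2/(2|\beta_n|)\ge ct\delta^{-1/2}$. This gives the bound for
$Z$. Together with (\ref{4.1}) and $\|\IM B_S\|\le Ct$, it gives
$\IM M_S<0$. Next, $B_S$ differs from the non-negative matrix $A_S(k)$ by
$-\beta\tan\beta d$ and a matrix of norm at most $Ct$, and
$|\beta_n\tan\beta_nd|+t\le C\delta^{1/2}|\beta_n|$. Since
$\RE(-\iu\E^{\iu\pi/4}\beta_n)\ge|\beta_n|/\sqrt2$, we obtain (\ref{4.2}).

Let $t=1$. Then $M_S-(B_S-\iu\beta)=-2\iu\beta Z(1-Z)^{-1}$ is diagonal
with entries of modulus at most $|\beta_n|/4$. Moreover,
$|\beta_n|^2\ge c\ka\big(1+\big||n+k|-\ka\big|\big)$. Each annulus of width
one and radius at most $2\ka$ contains at most $C\ka$ points $n+k$.
Summing over the annuli, we obtain (\ref{4.3}).
\end{proof}

From now on $\delta$ is fixed so that this lemma holds, $\delta<1/20$, and
\begin{equation}\label{4.4}
|p|(|p|^2+4)^{-1/2}\le1-5\delta.
\end{equation}
A set of real momenta $\xi$ is called \emph{inner} if
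$|\xi|\le(1-\delta)\ka$ on it, \emph{grazing} if
$\big||\xi|-\ka\big|\le4\delta\ka$ on it, and \emph{outer} if
$|\xi|\ge(1+\delta)\ka$ on it. Every set of diameter at most $\delta\ka$ is
of one of these types. If $S+k$ is outer, then $B_S\ge0$ and the integral
term in (\ref{3.4}) is at least $c\ka\|u(d)\|^2$. In this case
\begin{equation}\label{4.5}
N_S(k)=0,\qquad N_S^\g(k;-T-2C_0)\le C\ka^{-1}\tr T\quad\text{for } T\ge0.
\end{equation}

Below $\|\cdot\|_1$ is the trace norm, and $\tr\ln X$ is the sum of the
principal logarithms of the eigenvalues of $X$.

\begin{lemma}\label{lm:weak}
Let a matrix function $M(\zeta)$ be meromorphic near the disc
$|\zeta|\le2R$, Hermitian for real $\zeta$, and holomorphic with $\IM M<0$
in the lower half-disc. Then for each constant matrix $T\ge0$
\begin{equation*}
\frac1R\int_{-R}^R\big(n_-(M-T)-n_-(M+T)\big)\di\zeta
\le C\|T^{1/2}M(-\iu R)^{-1}T^{1/2}\|_1
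\end{equation*}
with an absolute constant $C$.
\end{lemma}

\begin{proof}
The function
\begin{equation*}
f:=\IM\tr\ln(M+T)-\IM\tr\ln(M-T)=\int_{-1}^1\IM\tr\big(T(M+sT)^{-1}\big)\di s
\end{equation*}
is harmonic, bounded and non-negative in the lower half-disc. Except at
finitely many points, its boundary value on the diameter is
$\pi(n_-(M-T)-n_-(M+T))$. The harmonic measure with pole $-\iu R$ has
density at least $c/R$ on $[-R,R]$, so it suffices to estimate $f(-\iu R)$.
Let $\mu_j$ be the non-zero eigenvalues of
$F:=T^{1/2}M(-\iu R)^{-1}T^{1/2}$. They lie in the open upper half-plane,
and $\tr T(M+sT)^{-1}=\tr F(1+sF)^{-1}$. Therefore
\begin{equation*}
f(-\iu R)=\sum_j\big(\arg(1+\mu_j)-\arg(1-\mu_j)\big)
\le C\sum_j|\mu_j|\le C\|F\|_1.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lm:av}
Let $S$ be a box, $Y$ a square of side $r\ge1$, and $T$ an
$(r,\tau)$-admissible family in $\ell_2(S)$ with $\tau\ge1$. Suppose that
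either

\textup{(a)} the sides of $S$ are at most $10r$ and $S+Y$ is inner, or

\textup{(b)} $r\asymp\ka$ and the sides of $S$ are at most $C\ka$.

\noindent Then
\begin{equation}\label{4.6}
\langle D_S^\g(\cdot\,;T)\rangle_Y\le C\tau(r+\ka^{7/10})+Cl\g r.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: modes moving in one direction.} Instead of (a) or (b),
assume that $|S|\le Cr^2$, $c\ka^{1/3}\le r\le C\ka$, and that for some
unit vector $e$ either

(I) $S+Y$ is inner and $e\cdot\xi\ge cr$ on it, or

(II) $r\asymp\ka$, $S+Y$ is grazing, and $e\cdot\xi\ge2\ka/3$ on it.

\noindent We claim that
\begin{equation}\label{4.7}
\langle D_S^\g(\cdot\,;T)\rangle_Y\le C\tau(r+\ka/r)+Cl\g r.
\end{equation}

We first estimate $D_S$. Put $R:=c'\min\{r,\ka/r\}$ with a small constant
$c'$ in case (I), and $R:=1$ in case (II). Let $k_0$ be within distance one
of $Y$, and let $M(\zeta):=M_S(k_0+\zeta e)$. For $-R\le\zeta\le R$ we have
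$T(k_0+\zeta e)\le T_0:=T(k_0)+\tau R$, and $(T_0)_{nn}\le C\tau\ka/r$.

In case (I), for $|\zeta|\le2R$ and $t=-\IM\zeta>0$ we have
$\IM\beta_n^2\ge ctr$, $\RE\beta_n\ge c\ka$, and $tr\le\ka$. By (\ref{4.1})
and (\ref{3.2}), $-\IM M\ge ctr-Ct\ge ctr/2$. Hence
\begin{equation*}
\|T_0^{1/2}M(-\iu R)^{-1}T_0^{1/2}\|_1\le\frac{C\tr T_0}{Rr}
\le\frac{C\tau\ka}R\le C\tau(r+\ka/r).
\end{equation*}
In case (II), Lemma~\ref{lm:gr} gives $\IM M<0$ and
$\|\Lambda^{1/2}M(-\iu)^{-1}\Lambda^{1/2}\|\le4$. The same trace norm is
then at most $4\tr(T_0\Lambda^{-1})\le C\tau\ka$. In both cases we apply
(\ref{3.7}) and Lemma~\ref{lm:weak}, covering each chord of $Y$ parallel to
$e$ by $\Odr(r/R)$ segments of length $2R$. This shows that the mean of
$D_S(\cdot\,;T)$ over $Y$, and also over $Y-se$ for $0\le s\le1$, is at most
$C\tau(r+\ka/r)$.

Now choose $s=C\g/r\le1$ so that $|\xi-se|^2\le|\xi|^2-\g$ on $S+Y$.
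Comparison of the forms (\ref{3.4}) gives
$N_S^\g(k;-T(k))\le N_S(k-se;-T'(k-se))$, where $T':=T+C\tau$ is
$(r,C\tau)$-admissible. Thus
\begin{equation*}
D_S^\g(k;T)\le D_S(k-se;T')+D_S(k;T)+N_S(k-se)-N_S(k).
\end{equation*}
The mean of $\tN_S(k-se)-\tN_S(k)$ over $Y$ is at most $C|S|s/r\le C$,
because $|\tN_S|\le|S|$. The mean of the corresponding increment of
$l\sum\RE\beta_n$ is at most $Clsr^2\le Cl\g r$. In case (I) this follows
from $|\nabla\beta|\le C$, and in case (II) from
$\int_{\RR^2}|\nabla\RE\beta|\di\xi\le C\ka^2$. This proves (\ref{4.7}).

\emph{Step 2: case \textup{(a)}.} Let $\mathcal{E}(r,\tau)$ be the supremum
of the left-hand side of (\ref{4.6}) over all $S$, $Y$, $T$ allowed in (a).
We may assume $r\le C\ka$, as otherwise $S$ is empty. For $r\le\ka^{1/3}$,
(\ref{3.6}) gives $\mathcal{E}(r,\tau)\le C\ka^{2/3}+Cl\g r$.

For $r>\ka^{1/3}$ put $a:=2^{100}$, $r':=r/a$, and divide $Y$ into squares
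of side $r'$. Let $Y'$ be one of them, with centre $k_0$. We apply
(\ref{3.9}) four times, once for each sign and each coordinate $i=1,2$.
Each time we cut the current box into the parts
\begin{equation*}
\{\pm(n+k_0)_i\le4r'\}\qquad\text{and}\qquad\{\pm(n+k_0)_i\ge2r'\},
\end{equation*}
and continue with the first one. The second part and $Y'$ satisfy (I) with
$r'$ in place of $r$. The box remaining at the end has sides at most $8r'$.
Therefore
\begin{equation*}
\mathcal{E}(r,\tau)\le\mathcal{E}(r/a,16\tau+C)+C\tau(r+\ka/r)+Cl\g r.
\end{equation*}
We iterate until $r_j:=ra^{-j}\le\ka^{1/3}$. After $j$ steps the second
argument is at most $C16^j\tau$, and $16^j=a^{j/25}\le C\ka^{2/75}$. Since
\begin{equation*}
\sum_j16^jr_j\le Cr,\qquad\sum_j16^j\ka/r_j\le C\ka^{2/3+2/75}\le C\ka^{7/10},
\end{equation*}
we arrive at (\ref{4.6}).

\emph{Step 3: case \textup{(b)}.} Divide $Y$ into a bounded number of
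squares $Y'$ of side $r'\asymp\ka$. By a bounded number of applications of
(\ref{3.9}), cut $S$ into boxes $S'$ with sides at most $10r'$. If $r'/\ka$
is small enough, each $S'+Y'$ has diameter at most $\delta\ka$. The inner
pieces are covered by (a), the grazing ones by (II), and the outer ones by
(\ref{4.5}).
\end{proof}

\section{Oscillatory integrals of the counting functions}

In this section we estimate local Fourier transforms of $\tN_S$. We write
\begin{equation*}
\cF[f]:=\int_{\RR^2}f(k)\E^{\iu p\cdot k}\di k.
\end{equation*}
Let $\ka^{1/3}\le r\le c_1\ka$, where $c_1<\delta$ is a small constant, and
let $S\subseteq[0,4r)^2$ be a box. A \emph{bump} with centre $\eta$ is a
real smooth function $\psi$ supported in $Q:=\eta+[-r,r]^2$ and obeying
$|\p^\alpha\psi|\le Cr^{-|\alpha|}$ for $|\alpha|\le6$. We call the centre
inner, grazing or outer if the square $\eta+[-r,5r]^2\supseteq S+Q$ is so.
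We take $c_1$ so small that this square has diameter at most $\delta\ka$.

Let $g$ be holomorphic near the points $k-\iu te$, $k\in Q$, $0<t\le r$. Put
\begin{equation*}
J(t):=\int\psi_t(k)g(k-\iu te)\di k,\qquad
\psi_t:=\sum_{j=0}^4\frac{(-\iu t\,e\cdot\nabla)^j\psi}{j!}.
\end{equation*}
After an integration by parts all terms of $J'$ cancel, except for the one
containing $(e\cdot\nabla)^5\psi$. Hence
\begin{equation}\label{5.1}
|J'(t)|\le Cr^{-3}t^4\sup_{k\in Q}|g(k-\iu te)|.
\end{equation}
In particular, if $g$ is continuous up to $t=0$ and
$|g(k-\iu te)|\le Cr^2\E^{-\nu t}$ with $\nu\ge0$, then
\begin{equation}\label{5.2}
\Big|\int\psi g\di k\Big|\le|J(r)|+\int_0^r|J'|\di t\le Cr^4(1+\nu r)^{-5}.
\end{equation}
We also need the elementary identity
\begin{equation}\label{5.3}
\pi\Big\lfloor\frac{l\RE\beta_n}\pi\Big\rfloor
=l\RE\beta_n+\arg(-\iu\beta_n)-\arg(1-\E^{2\iu l\beta_n}),
\end{equation}
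valid for real $k$ with $l\beta_n\notin\pi\ZZ$.

\begin{lemma}\label{lm:oscgr}
If the centre of a bump $\psi$ is grazing, then
$|\cF[\psi\tN_S]|\le Cr^2\ka$.
\end{lemma}

\begin{proof}
Take $e:=\eta/|\eta|$. Lemma~\ref{lm:gr} applies at $k-\iu te$ for
$0<t\le r$ and $k$ within distance one of $Q$. At these points define
\begin{align*}
\cG_0&:=\tr\ln(-\iu\beta)-\tr\ln(B_S-\iu\beta),
\\
\cG_1&:=\tr\ln(B_S-\iu\beta)-\tr\ln(1-Z)-\tr\ln M_S.
\end{align*}
By (\ref{4.2}), none of these matrices has spectrum on $(-\infty,0]$. Thus
$\cG_0$, $\cG_1$ are holomorphic, and their imaginary parts are bounded by
$Cr^2$. On each line parallel to $e$ the meromorphic function $\det M_S$ is
not identically zero. By (\ref{3.7}) and (\ref{5.3}),
\begin{equation*}
\IM(\cG_0+\cG_1)(k-\iu te)\to\pi\tN_S(k),\quad t\to+0,\quad\text{for a.e. } k\in Q.
\end{equation*}

We have $M_S(1-Z)=(B_S-\iu\beta)(1-WZ)$ with
$W:=1+2\iu(B_S-\iu\beta)^{-1}\beta$, and (\ref{4.2}) implies
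$\|\Lambda^{1/2}W\Lambda^{-1/2}\|\le5$. For $t\ge1$ the eigenvalues of $WZ$
therefore have moduli at most $5\E^{-(|p|+3)t}<1/2$, and $\cG_1$ differs
from $-\tr\ln(1-WZ)$ by a constant in $2\pi\iu\ZZ$ of size $\Odr(r^2)$. We
transfer this constant from $\cG_1$ to $\cG_0$. Then
\begin{equation*}
|\cG_1|\le Cr^2\E^{-(|p|+3)t}\quad\text{for } t\ge1,\qquad
|\cG_0|\le Cr^2\ln\ka\quad\text{for } t=1.
\end{equation*}
The second bound holds because the eigenvalues involved have moduli between
$1$ and $C\ka$. The bound on the imaginary parts gives
$|\p_t\cG_j|\le Cr^2/t$ for $t\le1$, so there
$|\cG_j|\le Cr^2(\ln\ka+|\ln t|)$. By dominated convergence it is now enough
to prove $|J(+0)|\le Cr^2\ka$ for the four functions
$g=\E^{\pm\iu p\cdot k}\cG_j$.

For $j=1$, integrating (\ref{5.1}) over $(0,r)$ gives $|J(+0)|\le C$. For
$j=0$, (\ref{5.1}) gives $|J(+0)-J(1)|\le C$, and it remains to estimate
$J(1)$. Let $t=1$, let a prime denote the derivative in $k$ along $p$, and
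let $X$ be either $-\iu\beta$ or $B_S-\iu\beta$. Then
\begin{gather*}
(\tr\ln X)'=\tr X^{-1}X',\qquad(\tr\ln X)''=\tr X^{-1}X''-\tr(X^{-1}X')^2,
\\
\|\Lambda^{1/2}X^{-1}\Lambda^{1/2}\|\le2,\qquad
|\beta_n'|\le C\ka|\beta_n|^{-1},\qquad|\beta_n''|\le C\ka^2|\beta_n|^{-3}.
\end{gather*}
By (\ref{3.2}) and (\ref{4.3}), the norm of $\Lambda^{-1/2}X'\Lambda^{-1/2}$
is bounded. Its squared Hilbert--Schmidt norm and the trace norm of
$\Lambda^{-1/2}X''\Lambda^{-1/2}$ are at most
\begin{equation*}
C\ka^2\sum_{n\in S}|\beta_n|^{-4}+C|S|/\ka\le C\ka.
\end{equation*}
Thus $|\cG_0'|\le Cr^2$ and $|\cG_0''|\le C\ka$. Two integrations by parts
along $p$ yield $|J(1)|\le Cr^2(\ka+r+\ln\ka)\le Cr^2\ka$.
\end{proof}

For $|\xi|<\ka$ put $v(\xi):=2l\xi/\beta(\xi)=-\nabla(2l\beta)$. This is the
horizontal displacement of a ray between two returns to the plane $x_3=d$.
The Jacobi matrix of $v$ is at least $2l/\ka$, so
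\begin{equation}\label{5.4}
|v(\xi)-v(\xi')|\ge2l|\xi-\xi'|/\ka.
\end{equation}
For $m\in\ZZ\setminus\{0\}$ the equation $mv(\xi)=p$ has the solution
\begin{equation*}
\xi_m:=\frac{\ka p\operatorname{sign}m}{(|p|^2+4l^2m^2)^{1/2}},\qquad
|\xi_m|\asymp\frac\ka{l|m|},\qquad|\xi_m|\le(1-5\delta)\ka,
\end{equation*}
where we used (\ref{4.4}). We also put $\xi_0:=0$.

\begin{lemma}\label{lm:oscin}
There is a constant $C_1\ge1$, which does not change when $c_1$ is
decreased, with the following property. If the centre $\eta$ of a bump
$\psi$ is inner and $|\eta|\ge C_1r$, then
\begin{equation*}
|\cF[\psi\tN_S]|\le Cr^4\big(w_{\rm reg}(\eta)+w_{\rm res}(\eta)\big),
\end{equation*}
where
\begin{align*}
w_{\rm reg}(\eta)&:=r^{-5}+\sum_{m\ne0:\ |\eta-\xi_m|\ge C_1r}\frac1{|m|}
\Big(1+\frac{|m|lr|\eta-\xi_m|}\ka\Big)^{-5},
\\
w_{\rm res}(\eta)&:=\sum_{m\ne0:\ |\eta-\xi_m|<C_1r}\frac1{|m|}.
\end{align*}
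\end{lemma}

\begin{proof}
For $k\in Q$ the numbers $\beta_n\asymp\ka$ are positive, and they extend
holomorphically to the complex $c\ka$-neighbourhood of $Q$. Put
\begin{equation*}
\tB:=\beta^{-1/2}B_S\beta^{-1/2},\qquad U:=(\tB-\iu)^{-1}(\tB+\iu)Z.
\end{equation*}
The matrix $\tB$ is Hermitian for real $k$, and its first derivatives are
$\Odr(1/\ka)$ by (\ref{3.2}). For any unit vector $e$ and $0\le t\le r$,
Taylor's formula gives
$2l\IM\beta(n+k-\iu te)=t\,e\cdot v(\eta)+\Odr(ltr/\ka)$. Hence, for a
suitable $C_1$,
\begin{equation}\label{5.U}
\|U(k-\iu te)\|\le\exp\big(-t\,e\cdot v(\eta)+C_1ltr/\ka\big).
\end{equation}
For $e=\eta/|\eta|$ and $t>0$ the right-hand side is less than one. It
follows that $\det(1-U(k))\ne0$ for a.e. $k\in Q$.

For real $k$ and $0\le s<1$ we have
\begin{equation*}
\Big(\tB-\iu\frac{1+sZ}{1-sZ}\Big)(1-sZ)=(\tB-\iu)(1-sU).
\end{equation*}
The first factor has negative imaginary part, and for a.e. $k$ it tends to
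the invertible matrix $\beta^{-1/2}M_S\beta^{-1/2}$ as $s\to1$. The sums of
$\tr\ln$ of the factors on the two sides agree at $s=0$, and by continuity
they agree for all $s$. Taking imaginary parts and using (\ref{3.7}),
(\ref{5.3}), we find
\begin{equation}\label{5.5}
\pi\tN_S=-\tr\arctan\tB+\lim_{s\to1-0}\sum_{m=1}^\infty\frac{s^m}m\IM\tr U^m.
\end{equation}
The convergence holds almost everywhere and is bounded, since the sum equals
$-\IM\tr\ln(1-sU)$.

The function $\tr\arctan\tB$ is holomorphic and $\Odr(r^2)$ in the complex
$c\ka$-neighbourhood of $Q$. By (\ref{5.2}) with $e=-p/|p|$, $\nu=|p|$, its
contribution is $\Odr(r^{-1})$. For $g=\E^{\pm\iu p\cdot k}\tr U^m$ we always
have $|\int\psi g\di k|\le Cr^4$, since $U$ is unitary for real $k$. If
$|\eta-\xi_{\pm m}|\ge C_1r$, we direct $e$ along
$mv(\eta)\mp p=m(v(\eta)-v(\xi_{\pm m}))$. By (\ref{5.4}) and (\ref{5.U}),
the estimate (\ref{5.2}) then applies with $\nu=ml|\eta-\xi_{\pm m}|/\ka$.
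Summation over $m$ completes the proof.
\end{proof}

\section{Fourier coefficients and absence of gaps}

In this section we prove Theorems~\ref{th2}, \ref{th1} and \ref{th3}, in
this order.

We fix $c_1$ so that $C_1c_1/\delta$ is sufficiently small. Let $r_0$, $r_1$
be powers of two with
\begin{equation*}
\ka^{9/20}\le r_0<2\ka^{9/20},\qquad c_1\ka/2<r_1\le c_1\ka.
\end{equation*}
Below $r$ runs over the powers of two between $r_0$ and $r_1$. Let
$\tN_{i,j}$ denote $\tN_S$ for the box $[0,ir)\times[0,jr)$. For $i,j\ge2$
put
\begin{equation}\label{6.1}
\Phi_r^{i,j}:=r^{-2}\big(\tN_{i,j}-\tN_{i-1,j}-\tN_{i,j-1}+\tN_{i-1,j-1}\big),
\qquad\Phi_r:=\Phi_r^{2,2}.
\end{equation}
Then $|\Phi_r|\le C$, and $\Phi_r$ has compact support by (\ref{4.5}).

We call $\tN_S+\tN_{S_0}-\tN_{S_1}-\tN_{S_2}$ the \emph{defect} of the cut
$S=S_1\cup S_2$. The sums of $\RE\beta_n$ cancel in it, so it obeys
(\ref{3.10}). Cut $[0,ir)$ into $[0,(i-1)r)$ and $[(i-2)r,ir)$, and then do
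the same in the second coordinate. In view of (\ref{3.5}), this shows that
\begin{equation}\label{6.2}
r^2\Phi_r^{i,j}(k)=r^2\Phi_r\big(k+r(i-2,j-2)\big)+\text{a signed sum of four defects}.
\end{equation}
These defects involve boxes contained in $[0,ir)\times[0,jr)$ and overlaps
of width $r$.

\begin{lemma}\label{lm:top}
We have
\begin{equation*}
\int_{\TT^*}N(\la,k)\E^{\iu p\cdot k}\di k
=\frac l\pi\cF[\RE\beta]+\cF[\Phi_{r_1}]+\Odr\big((1+l\g)\ka\big).
\end{equation*}
\end{lemma}

\begin{proof}
Let $r=r_1$ and $k\in Y:=[0,r)^2$, so that $|k|\le\ka$. Choose a bounded
integer $j_0$ for which $[-(j_0-2)r,(j_0-2)r)^2$ contains the disc
$|n|\le4\ka$, and let $S_1$ be the box $[-j_0r,j_0r)^2$. We apply
Lemma~\ref{lm:cut} to $S=\ZZ^2$, $S_2=\{|n|\ge3\ka\}$, $T=C_0$, with $\theta=0$
for $|n|\le3\ka$ and $\theta=\pi/2$ for $|n|\ge4\ka$. Here $T_2\le2C_0+E_2$
and $\tr E_2\le C\ka^2$. By Lemma~\ref{lm:red}, (\ref{3.8}) and (\ref{4.5}),
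\begin{equation*}
N_{S_1}(k;C_0)\le N(\la,k)\le N_{S_1}^\g(k;-T_1)+C\ka.
\end{equation*}
Thus $|N(\la,k)-N_{S_1}(k)|\le D_{S_1}^\g(k;T_1+C_0)+C\ka$. By
Lemma~\ref{lm:av}(b), the mean of this quantity over $Y$ is at most
$C(1+l\g)\ka$.

The sum $r^2\sum_{i,j=2}^{2j_0}\Phi_r^{i,j}(k-r(j_0,j_0))$ telescopes to
$\tN_{S_1}(k)$, because the other remaining terms involve only outer momenta.
By (\ref{6.2}), (\ref{3.10}) and Lemma~\ref{lm:av}(b), we conclude that
\begin{equation*}
N(\la,k)=\frac l\pi\sum_{n\in\ZZ^2}\RE\beta(n+k)+r^2\sum_{n\in\ZZ^2}\Phi_r(k+rn)
\end{equation*}
up to an error whose modulus has mean $\Odr((1+l\g)\ka)$ over $Y$. The terms
added in extending the sums to $\ZZ^2$ are zero. It remains to multiply by
$r^{-2}\E^{\iu p\cdot k}$, which is $\ZZ^2$-periodic, and to integrate over $Y$.
\end{proof}

\begin{lemma}\label{lm:sum}
We have $|\cF[\Phi_{r_1}]|\le C\ka$.
\end{lemma}

\begin{proof}
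For $r<r_1$ put
\begin{equation*}
\Psi_r(k):=\Phi_{2r}(k)-\frac14\sum_{n\in\{1,2\}^2}\Phi_r(k+rn).
\end{equation*}
Both $r^2\Phi_r$ and $r^2\Psi_r$ are fixed linear combinations of functions
$\tN_S$ with boxes $S\subseteq[0,4r)^2$, so Section~5 applies to them.
Moreover, $\Phi_{2r}=\frac14\sum_{i,j=3}^4\Phi_r^{i,j}$. By (\ref{6.2}),
(\ref{3.10}) and Lemma~\ref{lm:av}(a) with $\g$ replaced by zero,
\begin{equation}\label{6.3}
\int_{\eta+[-r,r]^2}|\Psi_r|\di k\le C(r+\ka^{7/10})
\quad\text{for each inner centre }\eta.
\end{equation}

Let $\chi$ be a smooth function equal to one on $(-\infty,1-3\delta]$ and to
zero on $[1-2\delta,\infty)$. Put $\rho_r:=\min\{r^2,\ka\}$ and
\begin{equation*}
\chi_r(k):=\chi(|k|/\rho_r),\qquad
\varphi_r(k):=\frac14\sum_{n\in\{1,2\}^2}\chi_{2r}(k-rn)-\chi_r(k).
\end{equation*}
Since $\E^{\iu p\cdot rn}=1$, we have
$\cF[\chi_{2r}\Phi_{2r}]-\cF[\chi_r\Phi_r]=\cF[\chi_{2r}\Psi_r]+\cF[\varphi_r\Phi_r]$.
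Therefore
\begin{equation}\label{6.4}
\cF[\Phi_{r_1}]=\cF[(1-\chi_{r_1})\Phi_{r_1}]+\cF[\chi_{r_0}\Phi_{r_0}]
+\sum_{r_0\le r<r_1}\big(\cF[\varphi_r\Phi_r]+\cF[\chi_{2r}\Psi_r]\big).
\end{equation}
In each term containing $\Phi_r$ or $\Psi_r$ we split the cut-off function
into bumps with centres $\eta\in r\ZZ^2$ by a partition of unity.

In the first term all centres are grazing or outer. The outer ones
contribute zero, and the number of grazing ones is bounded. By
Lemma~\ref{lm:oscgr} this term is $\Odr(\ka)$.

In the other terms all centres are inner and satisfy $|\eta|\le5r^2$. There
are $\Odr(r^2)$ of them, and we claim that
\begin{equation}\label{6.5}
r^2\sum_\eta w_{\rm reg}(\eta)\le C\min\{r^2,\ka^2/r^2\}.
\end{equation}
Indeed, if $|\xi_m|\ge10r^2$, then $|m|\le C\ka$ and
$|\eta-\xi_m|\ge c\ka/(l|m|)$, so the $m$-th term of $w_{\rm reg}$ is at most
$Cr^{-5}/|m|$. These terms and the term $r^{-5}$ contribute
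$\Odr(r^{-1}\ln\ka)=\Odr(1)$ to the left-hand side. For the other $m$ we have
$q_m:=|m|lr^2/\ka\ge c$, and the sum of the $m$-th terms over $\eta$ is at most
$Cq_m^{-5}/|m|$. The sum of these bounds over $m$ is at most
$C\min\{1,q_1^{-5}\}$. Since $q_1\ge r^2/\ka$, this proves (\ref{6.5}). The sum
of the right-hand side of (\ref{6.5}) over all dyadic $r$ is $\Odr(\ka)$.

It remains to account for $w_{\rm res}$ and for the centres to which we do not
apply Lemma~\ref{lm:oscin}.

\emph{The term $\cF[\chi_r\Phi_r]$ with $r=r_0$.} The centres with
$|\eta|<2C_1r$ contribute $\Odr(r^2)$, since $|\Phi_r|\le C$. For the other
centres, $w_{\rm res}$ involves only $m$ with $|\xi_m|\ge C_1r$, hence with
$|m|\le C\ka$. Each $m$ occurs for a bounded number of centres. The total is
$\Odr(r_0^2\ln\ka)=\Odr(\ka)$.

\emph{The terms $\cF[\varphi_r\Phi_r]$.} Here all centres satisfy
$|\eta|\ge(1-4\delta)\rho_r\ge2C_1r$. If $r^2\ge\ka$, then $w_{\rm res}(\eta)=0$,
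because $|\xi_m|\le(1-5\delta)\ka$ and $C_1r\le\delta\ka$. If $r^2<\ka$, then
$w_{\rm res}$ involves only $m$ with $|\xi_m|\asymp r^2$, each for a bounded
number of centres. The sum of $1/|m|$ over such $m$ is bounded, so the
contribution is $\Odr(r^2)$. Its sum over dyadic $r<\sqrt\ka$ is $\Odr(\ka)$.

\emph{The terms $\cF[\chi_{2r}\Psi_r]$.} We use (\ref{6.3}) for the centres
within distance $C_1r$ of the set $\{\xi_m: m\in\ZZ\}$. For all other centres
Lemma~\ref{lm:oscin} applies, with $w_{\rm res}=0$. The points $\xi_m$ with
$|m|>\sqrt{\ka/r}$ lie on a segment of length $C\sqrt{\ka r}$. Hence
(\ref{6.3}) is used for at most $C\sqrt{\ka/r}$ centres, and the total is at most
\begin{equation*}
C\sum_{r_0\le r<r_1}\sqrt{\ka/r}\,\big(r+\ka^{7/10}\big)
\le C\big(\ka+\ka^{39/40}\big).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
The number $2\cF[\RE\beta]$ is the Fourier transform of the indicator of the
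three-dimensional ball of radius $\ka$ at the point $(p,0)$. Thus
\begin{equation}\label{6.6}
\cF[\RE\beta]=2\pi|p|^{-3}G(|p|\ka).
\end{equation}
In $l\,G(|p|\ka)$ the replacement of $l$ by $L$ costs $\Odr(1)$. The
replacement of $\ka$ by $\sqrt\la$ costs $\Odr(L\g)$, since
$G(|p|\sqrt\la)$ has a bounded derivative in $\la$. Hence
Lemmas~\ref{lm:top} and \ref{lm:sum} prove (\ref{2.3}) for $\la\ge\la_0$,
where $\la_0$ depends only on $\G$, $P$, $p$.

Let $0\le\la\le\la_0$. The operator $\cH(k)$ lies between two operators with
separated variables. The upper one has the Dirichlet condition on the whole
lower wall and the potential $\|V\|_\infty$. The lower one has the Robin
coefficient $-1$ on the whole lower wall and the potential $-\|V\|_\infty$.
For both, only the modes with $|n+k|^2\le\la_0+2$ can have eigenvalues below
$\la$. The number of such eigenvalues of one mode differs by at most one from
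$\frac L\pi(\la\mp\|V\|_\infty-|n+k|^2)_+^{1/2}$. Since
$\int(\la-|\xi|^2)_+^{1/2}\di\xi=\frac{2\pi}3\la_+^{3/2}$, we obtain
\begin{equation*}
\int_{\TT^*}\Big|N(\la,k)-\frac L\pi\sum_n(\la-|n+k|^2)_+^{1/2}\Big|\di k
\le C(1+L\|V\|_\infty).
\end{equation*}
Now (\ref{2.3}) follows from (\ref{6.6}) with $\ka=\sqrt\la$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
We work with $\cH$. Condition (\ref{2.2}) reads
$\pi/L+\|b\|_\infty+\|V\|_\infty\le c_*$. Suppose that
$\la>\inf\sigma(\cH)$ and $\la\notin\sigma(\cH)$. By continuity of the
eigenvalues, $N(\la,k)$ is a positive constant independent of $k$.

Let $\ka_*:=\max_k\dist(k,\G^*)$ be attained at $k_*$. The inequality
$|u(0)|^2\le2\|u\|\|u'\|$, valid for functions on $(0,L)$ vanishing at $L$,
gives
\begin{equation*}
\cH(k_*)\ge\ka_*^2-\|V\|_\infty-\|b\|_\infty^2\ge\ka_*^2/4
\end{equation*}
for small $c_*$. Hence $\la>\ka_*^2/4$.

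Let $p$ be a shortest non-zero vector of $\G$, and put
$s:=|p|\sqrt\la\ge s_0:=|p|\ka_*/2$. The integral in (\ref{2.3}) vanishes for
both $p$ and $2p$, so
\begin{equation}\label{6.7}
\frac{|G(s)|+|G(2s)|}s\le C\Big(\frac1L+\|V\|_\infty\Big)\le Cc_*.
\end{equation}
The identity $G(2s)=2G(s)\cos s+2s\sin^2s$ shows that $G(s)$ and $G(2s)$ have
no common positive zero: at such a zero $\sin s=0$, and then $|G(s)|=s$. For
large $s$ the left-hand side of (\ref{6.7}) equals
$|\cos s|+2|\cos2s|+\Odr(1/s)$. It is therefore bounded below by a positive
constant on $[s_0,\infty)$. For small $c_*$ this contradicts (\ref{6.7}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
The operator in question is periodic with respect to $\G\times2L\ZZ$. Consider
its Floquet operator on $\TT\times(-L,L)$ with the quasimomentum $k$ in $x'$
and the antiperiodic condition in $x_3$. It commutes with the reflection
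$x_3\mapsto-x_3$. Even antiperiodic functions vanish at $x_3=\pm L$, so the even
part of this operator is $\cH(k)$ with $V=0$, $b=0$. By Theorem~\ref{th1} and the
bound $\inf\sigma(\cH)\le\pi^2/L^2$, for large $L$ the spectrum contains
$[\pi^2/L^2,\infty)$. The first band is an interval which starts at the bottom of
the spectrum. It reaches at least $\ka_*^2$, as is seen by taking $k=k_*$. For
$L\ge\pi/\ka_*$ it meets the above half-line.
\end{proof}

\end{document}
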